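\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ze}{\zeta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kd}{\mathsf{d}}

\begin{document}

\title[Hamiltonian structures of the waterbag model]
{On the classification of Hamiltonian structures, symmetries and conservation laws of the waterbag model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all differential and rational pseudodifferential Hamiltonian operators of the waterbag model of dKP, for any number of components and for each flow $t_n$, $n\ge2$. We also find all local symmetries and conserved densities, of every order. Chang's conjecture that the density $\hat h_m$ is conserved by the flow $t_n$ when $n\le 2m+1$ is proved for $n\le 2m$ and disproved for $n=2m+1$.
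\end{abstract}

\maketitle

\section{Introduction}

Let $\la(z)=z+\sum_{n\ge1}v_{n+1}z^{-n}$ depend on the times $t_1=x,t_2,\dots$. The Lax equations
\[
\pa_{t_n}\la=\pa_x\la\,\pa_zB_n-\pa_z\la\,\pa_xB_n,\qquad B_n=\tfrac1n[\la^n]_+,
\]
form the dispersionless KP (dKP) hierarchy, and the coefficient $h_n$ of $z^{-1}$ in $\la^n/n$ is a conserved density. We study the waterbag reduction \cite{bk}
\begin{equation}\label{wat}
\la=z-\sum_{a=1}^M\ep_a\ln(z-p^a),\qquad M\ge2,\quad \ep_a\ne0,\quad \sum_a\ep_a=0 .
\end{equation}
Put $p=(p^1,\dots,p^M)^T$ and $\eta=\mathrm{diag}(\ep_1,\dots,\ep_M)$, and write $D_x$ for the total derivative. The flows become
\begin{equation}\label{tn}
\pa_{t_n}p=-\tfrac1nJ_1\nabla h_{n+1},\qquad J_1=-\eta^{-1}D_x .
\end{equation}
The case $n=2$ is the waterbag system $\pa_{t_2}p^a=D_x\bigl[\frac12(p^a)^2+\sum_b\ep_bp^b\bigr]$.

The model has the free energy \cite{fs,ch}
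\[
\mathbb F=-\frac16\sum_a\ep_a(p^a)^3+\frac18\sum_{a\ne b}\ep_a\ep_b(p^a-p^b)^2\ln(p^a-p^b)^2 .
\]
Up to a constant matrix, $-\eta^{-1}\mathrm{Hess}\,\mathbb F$ is the matrix $W$ with entries
\[
W^a_a=p^a-\sum_{b\ne a}\ep_b\ln(p^a-p^b),\qquad W^a_b=\ep_b\ln(p^a-p^b)\quad(a\ne b).
\]
It gives the Sheftel--Teshukov recursion operator and two further operators,
\[
\hat R=D_xW_x^{-1},\qquad J_2=\hat R^{-2}J_1,\qquad \hat J_2=\hat R^2J_1 .
\]
Using results of Mokhov \cite{mo} and Pavlov \cite{pa}, Chang \cite{ch} showed that \eqref{tn} is bi-Hamiltonian for $J_1$ together with either the nonlocal operator $J_2$ or the third-order operator $\hat J_2$. Following the work of Olver and Nutku \cite{on} on gas dynamics, he introduced densities $\hat h_m$ by
\begin{equation}\label{hm}
J_1\frac{\delta\hat h_m}{\delta p}=\hat R^{2m+1}(xp_x).
\end{equation}
He conjectured that the flow $t_n$ conserves $\hat h_m$ when $n\le2m+1$, and that $\hat h_1$ is a multiple of Tsarev's first-order density \cite{ts}.

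Larger families of Hamiltonian operators are known. Pavlov \cite{pa} obtained the local operators $\hat R^{2k}J_1$ of all odd orders for every flat Egorov system, and raised the question of how many local structures a given system can have. Gibbons, Lorenzoni and Raimondo \cite{glr} gave, for every reduction of dKP, first-order operators that depend on $M$ arbitrary functions and whose nonlocal tails are contour integrals. These are existence results. As for completeness, Sheftel \cite{sh} described the second-order symmetries of semi-Hamiltonian systems. Symmetries and conservation laws of all orders were found in \cite{obps} for a drift flux model, whose coupled part reduces to the Klein--Gordon equation. We know of no such classification for the waterbag model.

We prove the following for all $M$ and $\ep_a$ in \eqref{wat}, and for each single flow $t_n$ with $n\ge2$. Coefficients may be arbitrary local meromorphic functions of $x,t,p$ and finitely many derivatives of $p$.
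\begin{itemize}
\item The rational recursion operators are exactly the $f(\hat R)$, and the rational Hamiltonian operators preserved by the flow are exactly the $f(\hat R^2)J_1$. Here $f$ is a rational function with constant coefficients (Theorem \ref{main}).
\item The densities $\hat h_m$ have a closed form, and $\hat h_1$ is $-\frac12$ times Tsarev's density. The flow $t_n$ conserves $\hat h_m$ if and only if $n\le2m$ (Theorem \ref{conj}).
\item Every local symmetry and every conserved density is a hydrodynamic one plus a linear combination of the members of one explicit sequence (Theorems \ref{sym} and \ref{cl}).
\end{itemize}

Section 2 treats the recursion and Hamiltonian operators. Section 3 settles the conjecture and derives the lists of symmetries and conservation laws. Section 4 comments on the scope of the results.

\section{Free energy and the Hamiltonian structures}

Let $\cU=\{p\in\CC^M: p^a\ne p^b\text{ for }a\ne b\}$, and let $\Sigma\subset\cU$ be the set where
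\[
\la'(z)=1-\sum_a\frac{\ep_a}{z-p^a}
\]
has a multiple zero. Fix $p_0\in\cU\setminus\Sigma$ and let $\cM$ be the field of meromorphic germs at $p_0$. Let $\cF\supset\cM$ be the field of meromorphic germs in $x,t,p$ and finitely many $x$-derivatives of $p$, at a fixed point over $p_0$. All statements are local. To integrate a closed form, we may move to a nearby point where it is holomorphic.

Denote the zeros of $\la'$ by $u_1,\dots,u_M$, and put
\[
r^i=\la(u_i),\qquad g_i=\frac1{\la''(u_i)},\qquad
\kappa(z)=\Bigl(\frac1{z-p^1},\dots,\frac1{z-p^M}\Bigr)^T .
\]
We write $\langle\xi,\psi\rangle=\xi^T\eta\psi$ and $\one=(1,\dots,1)^T$. Then $dr^i=\langle\kappa(u_i),dp\rangle$, and partial fractions give $\langle\kappa(u_i),\kappa(u_j)\rangle=\delta_{ij}/g_i$. So the $r^i$ are local coordinates, and the matrices $\pi_i=g_i\kappa(u_i)\kappa(u_i)^T\eta$ are complementary projectors of rank one. With $\pa_i=\pa/\pa r^i$, the unit vector field is
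\[
e=\sum_a\frac{\pa}{\pa p^a}=\sum_i\pa_i .
\]
From the definition of $W$, for any vector $\xi$,
\begin{equation}\label{dw}
\Bigl(\frac{\pa W}{\pa p^b}\,\xi\Bigr)^a=\ep_b\frac{\xi^a-\xi^b}{p^a-p^b}\quad(a\ne b),\qquad e(W)=I .
\end{equation}
For $\xi=\kappa(z)$ the first expression equals $\kappa^a\,\pa\la/\pa p^b$. Taking $z=u_i$, and using $e(W)=I$ for the component $a=b$, we get
\[
dW=\sum_i\pi_i\,dr^i .
\]
Hence the matrices $C(\xi)=dW(\xi)$ commute with each other and are self-adjoint for $\langle\ ,\ \rangle$. They satisfy $C(\xi)\psi=C(\psi)\xi$, $C(\one)=I$ and $C(p_x)=W_x$. Also $dW\wedge dW=0$.

Let $\cH$ be the space of functions $h(p)$ for which $X=\eta^{-1}\nabla h$ satisfies
\begin{equation}\label{lin}
dX=dW\,e(X).
\end{equation}
Explicitly, $(p^a-p^b)h_{p^ap^b}=\ep_b\,e(h_{p^a})-\ep_a\,e(h_{p^b})$ for $a\ne b$. Every solution of \eqref{lin} comes from such an $h$, since its Jacobian $C(e(X))$ is self-adjoint. The space $\cH$ is stable under $e$. The recursion relations of \cite[Section 2]{ch} say that
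\begin{equation}\label{hn}
h_n\in\cH,\qquad e(h_n)=(n-1)h_{n-1}\ \ (n\ge2),\qquad e(h_1)=0,
\end{equation}
where $h_1=\sum\ep_ap^a$ and $h_2=\frac12\sum\ep_a(p^a)^2$.

Fix $h\in\cH$ and consider the flow
\begin{equation}\label{flow}
p_t=W_xX=Gp_x,\qquad G=C(X)=\sum_iw_i\pi_i .
\end{equation}
Thus $r^i_t=w_ir^i_x$ and $W_t=GW_x$. \emph{We assume that the functions $w_i$ are pairwise distinct.} The choice $h=h_n$ gives \eqref{tn}. For $n\ge2$ it satisfies the assumption, because $w_i=dr^i(X)$ and \eqref{hn} give $e^{n-2}(w_i)=(n-1)!\,dr^i(p)=(n-1)!\,u_i$.

The linearization of \eqref{flow} is the operator $D_t-D_xG$. Put
\[
T=D_t-GD_x,\qquad E=W_x^{-1}D_x=W_x^{-1}\hat RW_x .
\]
From $W_t=GW_x$, $G^T\eta=\eta G$ and $(D_t-D_xG)D_x=D_xT$ we obtain
\begin{equation}\label{int}
(D_t-D_xG)W_x=W_xT,\qquad (D_t-G^TD_x)\eta=\eta T,\qquad TE=ET .
\end{equation}
On solutions of \eqref{lin}, $E$ acts as $e$.

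By an operator we mean a matrix pseudodifferential operator in $D_x$ over $\cF$. An operator $L$ is \emph{rational} if $bL$ is differential for some nonzero scalar differential operator $b$; see \cite{dk}. This class contains all differential operators, and all operators with a finite tail of terms $\xi D_x^{-1}\psi^T$. A \emph{recursion operator} is one that commutes with $D_t-D_xG$. By \eqref{int} it has the form $W_xLW_x^{-1}$ with $[T,L]=0$. An operator $J$ is \emph{preserved by the flow} if
\begin{equation}\label{pres}
(D_t-D_xG)\,J=J\,(D_t-G^TD_x).
\end{equation}
This is the usual invariance condition, satisfied by every Hamiltonian structure of \eqref{flow}.

We shall often use the following fact, which we call \emph{descent}. If a homogeneous linear system in finitely many unknowns has a nonzero solution over an extension of its field of coefficients, then it has one over that field.

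Let $K\subset\cM$ be the field generated over $\CC$ by all $u_i-p^a$ and $\sqrt{g_i}$. It is a finite extension of the field generated by the $p^a-p^b$, so its transcendence degree is $M-1$. It contains the entries of the $\pi_i$, is stable under the $\pa_i$, and is annihilated by $e$. Continuation along a loop in $\cU\setminus\Sigma$ is an automorphism of $K$. Let $\Gamma$ be the group of automorphisms given by loops that are \emph{contractible in $\cU$}.

Consider the region $\cU_\infty$ where all $|p^a-p^b|$ exceed a large constant. It is connected, as one sees by dilating paths in $\cU$. By Rouch\'e's theorem, in this region $\la'$ has exactly one zero $u_a$ with
\begin{equation}\label{far}
|u_a-p^a-\ep_a|<|\ep_a|/2 .
\end{equation}
We label the zeros at $p_0$ by means of a fixed path to $\cU_\infty$ in $\cU\setminus\Sigma$.

\begin{lemma}\label{mono}
Every transposition of $u_1,\dots,u_M$ is induced by an element of $\Gamma$.
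\end{lemma}

\begin{proof}
Let $a\ne b$. The quadratic equation for the zeros of $1-\ep_a/(z-q)-\ep_b/z$ has discriminant $(q+\ep_a-\ep_b)^2+4\ep_a\ep_b$. This has two simple roots in $q$, so one of them is nonzero. Let $q$ travel from a large value to the vicinity of that root, circle it once, and return the same way, avoiding $0$ and both roots. This loop is contractible in $\CC\setminus\{0\}$, and it interchanges the two zeros.

Now put $p^a=q$ and $p^b=0$. Fix the other $p^c$ far from each other and from the loop. If they are far enough, then $u_a,u_b$ stay uniformly close to the two zeros above, and the other $u_c$ stay in the discs \eqref{far}. The resulting loop induces the transposition of $u_a$ and $u_b$.
\end{proof}

Next we use the formal solutions of $d\Psi=\ze\,dW\,\Psi$ that are standard in the theory of Frobenius manifolds \cite{du,gi}. Near $z=u_i$ write $\la=r^i+s^2/2$. Up to a factor depending only on $\ze$, the saddle point expansion of $\int\exp(\ze\la)\kappa\,dz$ at $u_i$ is $\exp(\ze r^i)\Phi_i$, where
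\[
\Phi_i=\sum_{k\ge0}\frac{(2k-1)!!}{(-\ze)^k}\,[s^{2k}]\Bigl(\kappa(z)\frac{dz}{ds}\Bigr)
=\sqrt{g_i}\,\kappa(u_i)+O(\ze^{-1})
\]
and $[s^{2k}]$ denotes a Taylor coefficient. All coefficients of $\Phi_i$ lie in $K$. Let $\ell_1,\dots,\ell_M$ be the rows of the inverse of the matrix $(\Phi_1,\dots,\Phi_M)$. Then
\begin{equation}\label{phi}
d\Phi_i=\ze(dW-dr^i)\Phi_i,\qquad d\ell_i=-\ze\ell_i(dW-dr^i),
\end{equation}
and $\Phi_i\ell_i=\pi_i+O(\ze^{-1})$. Indeed, for $a\ne b$ the equation for $\pa\Phi_i^a/\pa p^b$ follows from \eqref{dw} by differentiating under the integral. The case $a=b$ then follows from $e(\Phi_i)=0$.

For any complex value of $\ze$, the linear systems
\begin{equation}\label{conn}
d\ell=-\ze\,\ell\,dW,\qquad dA=\ze\,[dW,A]
\end{equation}
are compatible and holomorphic on all of $\cU$, including $\Sigma$. Their solutions are therefore unchanged along the loops that define $\Gamma$.

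\begin{lemma}\label{line}
If $\alpha\in\cF((\ze^{-1}))$ and $\alpha\ell_i$ is polynomial in $\ze$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Suppose $\alpha\ne0$. A polynomial row is a multiple of $\ell_i$ exactly when it annihilates all $\Phi_j$ with $j\ne i$. These are linear conditions over $K$ on its coefficients. By descent, some nonzero multiple of $\ell_i$ has entries in $K[\ze]$. Hence the row $\hat\ell$, obtained by dividing $\ell_i$ by its first entry, has entries in $K(\ze)$.

By \eqref{phi}, $d\hat\ell+\ze\hat\ell\,dW$ is a multiple of $\hat\ell$. So for all but finitely many $\ze\in\CC$, the row $\hat\ell$ is proportional to a nonzero solution of the first system \eqref{conn}, and is therefore fixed by $\Gamma$. Thus $\Gamma$ fixes $\hat\ell$ as a rational function of $\ze$, and fixes its value at $\ze=\infty$. The second entry of that value is
\[
\frac{\ep_2(u_i-p^1)}{\ep_1(u_i-p^2)} ,
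\]
which changes when $u_i$ is replaced by another $u_j$. This contradicts Lemma \ref{mono}.
\end{proof}

Let $\cM_i\subset\cM$ be the field of functions of $r^i$ alone, and let $F$ be the field generated by $K,\cM_1,\dots,\cM_M$. The next lemma allows us to differentiate the functions of $r^i$ in an identity while keeping the elements of $K$ fixed. The proof uses Ax's method of K\"ahler differentials \cite{ax} and the following result of Ax and Rosenlicht \cite[Proposition 4]{ro}.
\begin{quote}
Let $k\subset k'$ be fields of characteristic zero. If $\kd v+\sum_lc_l\,\kd b_l/b_l=0$ in $\Omega_{k'/k}$, where $c_l\in k$, $v\in k'$ and $b_l\in k'\setminus\{0\}$, then $v$ is algebraic over $k$.
\end{quote}
(In \cite{ro} the $c_l$ are linearly independent over $\mathbb Q$. One reduces to that case by choosing a basis of the additive group they generate.)

\begin{lemma}\label{der}
For each $i$ there is a derivation $\delta_i$ of $F$ that equals $\pa_i$ on $\cM_i$ and vanishes on $K$ and on every $\cM_j$ with $j\ne i$. It commutes with $\pa_1,\dots,\pa_M$.
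\end{lemma}

\begin{proof}
Let $\Omega=\Omega_{\cM/\CC}$, with universal derivation $\kd$. Recall that the differentials of algebraically independent elements are linearly independent. Let $\Omega_0,\Omega_1,\dots,\Omega_M$ be the $\cM$-spans of $\kd K,\kd\cM_1,\dots,\kd\cM_M$. It suffices to prove that their sum is direct. A suitable linear functional on $\Omega$ then defines $\delta_i$, and the commutation is checked on the generators of $F$.

(I) Elements of $\cM_i$ that are linearly independent over $\CC$ have nonzero Wronskian. So they remain independent over $\ker\pa_i$, which contains all the other $\cM_j$. Consequently, if $\{s_{ik}\}_k$ is a transcendence basis of $\cM_i$, then all the $s_{ik}$ together are algebraically independent. Thus $\Omega'=\Omega_1+\dots+\Omega_M$ is a direct sum, with basis $\kd s_{ik}$. It remains to show that $\Omega_0\cap\Omega'=0$.

(II) The Lie derivatives $\mathcal L_j(f\,\kd g)=(\pa_jf)\,\kd g+f\,\kd(\pa_jg)$ preserve each of $\Omega_0,\dots,\Omega_M$. For $c\in\CC^M$ with $\sum c_i=0$, put $v=\sum c_iu_i\in K$ and
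\[
\omega_c=\kd v-\sum_{i,a}c_i\ep_a\frac{\kd(u_i-p^a)}{u_i-p^a}\in\Omega_0 .
\]
The value of $\omega_c$ on the derivation $\pa_j$ is $\pa_j(\sum c_ir^i)=c_j$. Since $\dim\Omega_0=M-1$, this shows that $\Omega_0$ has a basis of forms $\omega_c$. Since $\mathcal L_j(\kd b/b)=\kd(\pa_jb/b)$, we also have $\mathcal L_j\omega_c=\kd c_j=0$.

Suppose $\Omega_0\cap\Omega'\ne0$. Take a nonzero element with the fewest nonzero coordinates in this basis, and scale one coordinate to $1$. By minimality every $\mathcal L_j$ annihilates it, so its coordinates are constants. Hence for some $c\ne0$ we have a finite sum
\begin{equation}\label{om}
\omega_c=\sum_{i,k}f_{ik}\,\kd s_{ik},\qquad f_{ik}\in\cM .
\end{equation}
For $j\ne i$, the $\Omega_i$-component of $\mathcal L_j\omega_c=0$ gives $\pa_jf_{ik}=0$. So $f_{ik}\in\cM_i$.

(III) Let $F_1$ be the field generated by $K$ and the finitely many functions in \eqref{om}. The map $\cM\otimes_{F_1}\Omega_{F_1/\CC}\to\Omega$ is injective, so \eqref{om} holds in $\Omega_{F_1/\CC}$. All elements of $F_1$ are meromorphic on one polydisc. Therefore every sufficiently small translation of the coordinate $r^j$ defines an embedding $\tau:F_1\to\cM$.

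Apply $\tau$ to \eqref{om} and subtract \eqref{om}. The terms with $i\ne j$ cancel, so $\tau\omega_c-\omega_c$ vanishes in $\Omega/\Omega_j=\Omega_{\cM/\cM_j}$. By the result quoted above, $\tau v-v$ is algebraic over $\cM_j$, and so it is annihilated by $\pa_i$ for $i\ne j$. Letting the translation tend to zero, we get $\pa_i\pa_jv=0$ for all $i\ne j$. As $e(v)=0$, also $\pa_j^2v=0$. Thus
\[
\sum_ic_iu_i=\sum_ik_ir^i+\mathrm{const},\qquad k_i\in\CC,\quad\sum_ik_i=0 .
\]

(IV) Continue this identity to $\cU_\infty$, and let $p^b\to+\infty$ with the other coordinates fixed. By \eqref{far} and $\sum\ep_a=0$,
\[
r^b=p^b+\ep_b\ln p^b+O(1),\qquad r^i=-\ep_b\ln p^b+O(1)\quad(i\ne b).
\]
So $c_bp^b=k_bp^b+2\ep_bk_b\ln p^b+O(1)$, which forces $c_b=k_b=0$. This holds for every $b$ and contradicts $c\ne0$.
\end{proof}

Every operator with $M$ columns can be written uniquely as $L=\sum_{k\le n}A_kE^k$. We call $A=\sum A_k\ze^k$ its \emph{symbol}. The operator is differential exactly when its symbol is polynomial. Since $D_x=W_xE$, $D_t=T+W_tE$ and $TE=ET$, the operators $D_xL$ and $D_tL-LT$ have the symbols
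\[
\nabla_xA=D_x(A)+\ze AW_x,\qquad \nabla_tA=D_t(A)+\ze AW_t .
\]
In particular,
\begin{equation}\label{symb}
[T,L]=0\quad\Longleftrightarrow\quad\nabla_tA=G\,\nabla_xA .
\end{equation}
For a scalar series $\alpha$, \eqref{phi} gives
\begin{equation}\label{nab}
\nabla_x(\alpha\ell_j)=(D_x\alpha+\ze r^j_x\alpha)\ell_j,\qquad
\nabla_t(\alpha\ell_j)=(D_t\alpha+\ze w_jr^j_x\alpha)\ell_j .
\end{equation}
Below, $f_*$ denotes the Fr\'echet derivative of $f$.

\begin{lemma}\label{char}
If $f\in\cF$ and $(D_t-w_iD_x)f=0$, then $f\in\cM_i$.
\end{lemma}

\begin{proof}
Put $Z=D_t-w_iD_x$. Linearizing $Z(f)=0$ gives the operator identity
\[
Zf_*=f_*(D_t-D_xG)+D_x(f)\,(w_i)_* .
\]
Differentiating $Z(f)=0$ gives $Z(D_xf)=D_x(w_i)D_x(f)$. Both identities also hold for $r^i$ in place of $f$. Hence $\nu=D_x(f)/r^i_x$ satisfies $Z(\nu)=0$, and the row differential operator $S=(f_*-\nu r^i_*)W_x$ satisfies $ZS=ST$.

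Write the symbol of $S$ as $\sum_j\alpha_j\ell_j$. It is annihilated by $\nabla_t-w_i\nabla_x$, so by \eqref{nab}
\[
Z(\alpha_j)+\ze(w_j-w_i)r^j_x\,\alpha_j=0 .
\]
For $j\ne i$ the highest power of $\ze$ shows that $\alpha_j=0$. Then $\alpha_i=0$ by Lemma \ref{line}. Thus $f_*=\nu r^i_*$, which means that $f=f(x,t,r^i)$ and $\pa_if=\nu$. The definition of $\nu$ gives $\pa f/\pa x=0$, and then $Z(f)=0$ gives $\pa f/\pa t=0$.
\end{proof}

We can now describe all formal recursion operators, in the manner of the formal diagonalization in \cite{msy}. For $f\in\cM_i$ put
\[
A_i[f]=\sum_{m\ge0}\frac{f^{(m)}(r^i)}{m!}\,\frac{\pa^m\Phi_i}{\pa\ze^m}\,\ell_i=f\pi_i+O(\ze^{-1}).
\]
Each power of $\ze$ receives finitely many terms, and its coefficient has entries in $F$.

\begin{lemma}\label{formal}
If $[T,L]=0$, then the symbol of $L$ has the form
\[
A=\sum_{k\le n}\sum_{i=1}^M\ze^kA_i[f_{ik}],\qquad f_{ik}\in\cM_i .
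\]
\end{lemma}

\begin{proof}
Differentiate the first equation \eqref{phi} $m$ times in $\ze$, and use the second. Summing over $m$ gives
\[
dA_i[f]+\ze A_i[f]\,dW=dW\bigl(\ze A_i[f]+A_i[f']\bigr).
\]
As $W_t=GW_x$, every $\ze^kA_i[f]$ solves \eqref{symb}.

Let $A=A_n\ze^n+A_{n-1}\ze^{n-1}+\cdots$ be any solution. The coefficient of $\ze^{n+1}$ in \eqref{symb} gives $[A_n,G]=0$, so $A_n=\sum f_i\pi_i$ with $f_i\in\cF$. The coefficient of $\ze^n$ gives
\[
D_t(A_n)-GD_x(A_n)+[A_{n-1},G]W_x=0 .
\]
Multiply by $\pi_i$ on both sides. Since $\pi_i(d\pi_j)\pi_i=0$ for all $j$, we get $(D_t-w_iD_x)f_i=0$. So $f_i\in\cM_i$ by Lemma \ref{char}. Subtract $\sum_i\ze^nA_i[f_i]$ from $A$ and repeat.
\end{proof}

\begin{theorem}\label{main}
The following hold for the flow \eqref{flow}, and in particular for each flow \eqref{tn} with $n\ge2$.

\noindent{\rm(1)} The rational recursion operators are exactly the operators $f(\hat R)$ with $f\in\CC(\ze)$.

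\noindent{\rm(2)} The skew-adjoint rational operators preserved by the flow are exactly the operators $f(\hat R^2)J_1$ with $f\in\CC(\ze)$. They are all Hamiltonian and mutually compatible.

\noindent In both cases the operator is differential if and only if $f$ is a polynomial.
\end{theorem}

\begin{proof}
Each $f(\hat R)$ is a rational recursion operator by \eqref{int}. Conversely, let $L$ be rational with $[T,L]=0$, and write its symbol $A$ as in Lemma \ref{formal}.

(I) \emph{The $f_{ik}$ are constants.} The coefficients of $L$ lie in the $D_x$-stable field $F'=F(r^j_x,r^j_{xx},\dots)$. By descent, $bL$ is differential for some nonzero $b\in F'[D_x]$. Extend $\delta_i$ to $F'$ by letting it annihilate all $r^j_x,r^j_{xx},\dots$. It commutes with $D_x$, so it acts on operators, coefficientwise, as a derivation. Also $\delta_iE=0$, because $W_x=\sum\pi_jr^j_x$. Hence $\delta_iL$ has the symbol $\sum_k\ze^kA_i[f'_{ik}]$, whose rows are multiples of $\ell_i$.

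By the Ore property of $F'[D_x]$, there are scalar differential operators $b_1\ne0$ and $b_2$ with $b_1\,\delta_i(b)=b_2b$. Then
\[
b_1b\,\delta_i(L)=b_1\,\delta_i(bL)-b_2\,bL
\]
is a differential operator. By \eqref{nab}, the rows of its symbol are again multiples of $\ell_i$. Lemma \ref{line} shows that it is zero. So $\delta_iL=0$, and comparing powers of $\ze$ from the top gives $f'_{ik}=0$ for all $k$. Therefore
\begin{equation}\label{const}
A=\sum_ic_i(\ze)\,\Phi_i\ell_i,\qquad c_i\in\CC((\ze^{-1})).
\end{equation}
In particular, the coefficients of $A$ lie in $K$.

(II) \emph{$A$ is rational in $\ze$.} Let $N$ be the order of $b$. For $0\le k\le N$, arrange all coefficients of negative powers of $\ze$ in $\nabla_x^kA$ in one row. These $N+1$ rows are linearly dependent over $F'$, so all their minors of size $N+1$ vanish. Their entries are polynomials in $r^j_x,r^j_{xx},\dots$ over $K$.

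Substitute $r^j_x=1$ for all $j$, and $0$ for all higher derivatives. This turns $W_x$ into $I$ and $D_x$ into $e$, which annihilates $K$. So it turns $\nabla_x^kA$ into $\ze^kA$. The minors still vanish. Hence $\beta A$ is polynomial for some nonzero $\beta\in K[\ze]$, and the entries of $A$ lie in $K(\ze)$.

(III) \emph{$A$ is scalar.} By \eqref{phi} and \eqref{const}, $dA=\ze[dW,A]$. For all but finitely many $\ze\in\CC$ the matrix $A$ is thus a solution of \eqref{conn}, and is fixed by $\Gamma$. It follows that $\Gamma$ fixes all coefficients of the series $A$. If $A-c_1(\ze)I$ were nonzero, its leading coefficient would be $\sum k_i\pi_i$, with constants $k_i$ not all zero and $k_1=0$. By Lemma \ref{mono}, such a matrix is not fixed by $\Gamma$. So $A=c_1(\ze)I$, and $c_1\in\CC(\ze)$ by descent. Thus $L=c_1(E)$, which proves (1).

(IV) By \eqref{int}, condition \eqref{pres} says that $W_x^{-1}J\eta$ commutes with $T$. Since $W_x^{-1}J_1\eta=-E$, part (1) shows that the rational solutions of \eqref{pres} are the operators $J=\varphi(\hat R)J_1$ with $\varphi\in\CC(\ze)$. The symmetry of $\eta W_x$ gives $J_1\hat R^\dagger=-\hat RJ_1$, so $J^\dagger=-\varphi(-\hat R)J_1$. Hence $J$ is skew-adjoint exactly when $\varphi(\ze)=f(\ze^2)$. The operators $f(E)$ and $W_x^{-1}f(\hat R^2)J_1\eta$ have the symbols $f(\ze)I$ and $-\ze f(\ze^2)I$. This gives the last assertion of the theorem.

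(V) The Jacobi identity follows from two known results. First, $J_1$ and $J_2=\hat R^{-2}J_1$ are compatible Hamiltonian operators \cite{mo} (see also \cite{ch,pa}). Second, if $H_0,H_1$ are compatible rational Hamiltonian operators and $H_0$ is invertible, then the operators $(H_1H_0^{-1})^kH_0$, $k\ge0$, are Hamiltonian and mutually compatible \cite[Theorem 5.1]{dk}.

The choice $H_0=J_2$, $H_1=J_1$ covers all polynomials $f$. For a nonzero quotient of polynomials $f=P/Q$, take $H_0=(PQ^3)(\hat R^2)J_1$ and $H_1=(PQ)(\hat R^2)J_1$. Then $H_1H_0^{-1}H_1=f(\hat R^2)J_1$ is Hamiltonian. These operators form a vector space, so they are compatible.
\end{proof}

Comparing orders and leading coefficients, we obtain the following.

\begin{corollary}
The local Hamiltonian operators of order at most $2k+1$ preserved by \eqref{flow} form a vector space with basis $J_1,\hat R^2J_1,\dots,\hat R^{2k}J_1$. In particular, $J_1$ is the only Dubrovin--Novikov structure up to a factor, and $J_1,\hat J_2$ span the local structures of order at most four. The leading coefficient of any rational Hamiltonian operator of order one preserved by \eqref{flow} is a constant multiple of $\eta^{-1}$.
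\end{corollary}

The operators of \cite{glr} have the metrics $\sum_ig_i(dr^i)^2/\varphi_i(r^i)$, with arbitrary functions $\varphi_i$. By the corollary, for the waterbag model such a metric admits a finite nonlocal tail only when all the $\varphi_i$ equal the same constant.

\noindent\textbf{Remark:} The flow \eqref{flow} has a hydrodynamic Hamiltonian for each nonzero local operator $f(\hat R^2)J_1$. Indeed, for $\tilde h\in\cH$ and $Y=\eta^{-1}\nabla\tilde h$ we have $f(\hat R^2)J_1\nabla\tilde h=-W_x\,ef(e^2)Y$. For every $\mu\in\CC$ the operator $e-\mu$ is surjective on the solutions of \eqref{lin}, because the system $dY=dW(\mu Y+X)$ is compatible. So the equation $-ef(e^2)Y=X$ can be solved.

\section{Symmetries and conservation laws of all orders}

We now turn to the symmetries and densities that are rational in the derivatives. For $k\ge0$ put
\[
\theta_k=E^k(x\one),\qquad y_k=E^k(x\one+tX)=\theta_k+t\,e^k(X).
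\]
Then $W_x\theta_k=\hat R^k(xp_x)$ are the flows considered in \cite{ch}. For $k\ge1$ the vector $\theta_k$ is a rational function of $p$ and its first $k$ derivatives. Since $T(x\one)=-X$ and $T(X)=0$, we have $T(y_k)=0$ for all $k$.

We write $\equiv$ for equality modulo total $x$-derivatives. Integration by parts gives
\begin{equation}\label{parts}
\langle E\psi,W_x\xi\rangle\equiv-\langle\psi,W_xE\xi\rangle .
\end{equation}

\begin{lemma}\label{var}
Under a variation $\dot p=W_x\xi$ we have
\[
\dot\theta_k=\dot W\theta_{k+1}-E^k\xi,\qquad \dot y_k=\dot Wy_{k+1}-E^k\xi .
\]
\end{lemma}

\begin{proof}
Put $\chi_k=\dot\theta_k-\dot W\theta_{k+1}$. Vary the relation $D_x\theta_k=W_x\theta_{k+1}$. Since $\dot W$ commutes with $W_x$, we get $D_x\chi_k=W_x\chi_{k+1}$. Thus $\chi_k=E^k\chi_0$, and $\chi_0=-\dot WW_x^{-1}\one=-W_x^{-1}\dot p=-\xi$. The second formula follows because $e^k(X)$ solves \eqref{lin}.
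\end{proof}

Equation \eqref{hm} determines $\hat h_m$ up to trivial densities and linear combinations of the Casimirs $p^a$. All flows conserve these, so the ambiguity does not affect the conjecture.

\begin{theorem}\label{conj}
For $m\ge0$, equation \eqref{hm} is solved by
\begin{equation}\label{closed}
\hat h_m=\frac{(-1)^m}{2}\,\langle\theta_m,W_x\theta_m\rangle .
\end{equation}
In particular $\hat h_1=-\frac12\sum_ig_i/r^i_x$, which is $-\frac12$ times Tsarev's density. Along the flow \eqref{flow},
\begin{equation}\label{dth}
D_t\hat h_m\equiv e^{2m}(h).
\end{equation}
The flow $t_n$ conserves $\hat h_m$ if and only if $n\le2m$.
\end{theorem}

\begin{proof}
By Lemma \ref{var}, the variation of $\langle\theta_m,W_x\theta_m\rangle$ is
\[
\langle\theta_m,\dot W_x\theta_m\rangle+2\langle W_x\theta_m,\dot W\theta_{m+1}\rangle-2\langle\theta_m,W_xE^m\xi\rangle .
\]
The first two terms add up to $D_x\langle\theta_m,\dot W\theta_m\rangle$. By \eqref{parts}, the third is equivalent to $-2(-1)^m\langle\theta_{2m},\dot p\rangle$. Hence
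\begin{equation}\label{grad}
\frac{\delta\hat h_m}{\delta p}=-\eta\,\theta_{2m} .
\end{equation}
Applying $J_1$ gives $D_x\theta_{2m}=W_x\theta_{2m+1}$, which is \eqref{hm}. The formula for $\hat h_1$ follows from $\theta_1=\sum_i\pi_i\one/r^i_x$ and $\langle\one,\pi_i\one\rangle=g_i$.

Next, \eqref{grad} and \eqref{parts} give
\[
D_t\hat h_m\equiv-\langle\theta_{2m},W_xX\rangle\equiv-\langle x\one,W_xe^{2m}(X)\rangle
=-xD_x\bigl(e^{2m}(h)\bigr)\equiv e^{2m}(h).
\]
By \eqref{hn}, $e^{2m}(h_n)=0$ for $n\le2m$. For $n>2m$ it equals $(n-1)(n-2)\cdots(n-2m)\,h_{n-2m}$. Each $h_k$ with $k\ge1$ is a nonconstant function of $p$, because $e^{k-1}(h_k)=(k-1)!\,h_1$. So it is not a total derivative.
\end{proof}

\noindent\textbf{Remark:} In the borderline case $n=2m+1$ we have
\[
D_{t_{2m+1}}\hat h_m\equiv(2m)!\sum_a\ep_ap^a .
\]
The right-hand side is a Casimir of $J_1$. This is why the flow of $\hat h_m$ commutes with the flow $t_{2m+1}$, as shown in \cite{ch}, although $\hat h_m$ is not conserved.

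A local symmetry of \eqref{flow} is a vector $Q\in\cF^M$ with $D_tQ=D_x(GQ)$.

\begin{theorem}\label{sym}
The local symmetries of \eqref{flow} are exactly the vectors
\[
Q_{P,Y}=P(\hat R)\,(xp_x+tp_t)+W_xY,
\]
where $P\in\CC[\ze]$ and $Y(p)$ solves \eqref{lin}. The pair $(P,Y)$ is unique, and the commutators are
\[
(Q_{P,Y})_*\,Q_{\tilde P,\tilde Y}-(Q_{\tilde P,\tilde Y})_*\,Q_{P,Y}=W_x\bigl(\tilde P(e)Y-P(e)\tilde Y\bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{int}, $W_x\psi$ is a symmetry exactly when $T(\psi)=0$. The vector $Q_{P,Y}$ corresponds to the solution $\psi=P(E)y_0+Y$. We show that there are no other solutions.

(I) Let $T(\psi)=0$. Then $\gamma=\eta\psi$ solves the adjoint linearized equation $D_t\gamma=G^TD_x\gamma$. Take the Fr\'echet derivative of this equation and subtract its adjoint. The term coming from the variation of $G^T$ is a symmetric matrix, because $G$ is the Jacobian of a primitive of the closed form $dW\,X$. So it cancels, and
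\[
(D_t-G^TD_x)(\gamma_*-\gamma_*^\dagger)=(\gamma_*-\gamma_*^\dagger)(D_t-D_xG).
\]
By \eqref{int}, the differential operator
\[
L_\psi=\eta^{-1}(\gamma_*-\gamma_*^\dagger)W_x
\]
commutes with $T$. By Theorem \ref{main} it is a polynomial in $E$ with constant coefficients.

(II) Suppose $\psi$ has order at most $k$, where $k\ge1$, and put $N=\pa\psi/\pa p^{(k)}$. We claim that
\begin{equation}\label{top}
N=c\,W_x^{-k-1}\quad\text{for some }c\in\CC .
\end{equation}
The coefficient of $p^{(k+1)}$ in $T(\psi)=0$ gives $[N,G]=0$. So $N$ is a combination of the $\pi_i$, and $\eta N$ is symmetric. If $k$ is odd, the coefficient of $D_x^k$ in $L_\psi$ is therefore $2NW_x$. By (I) it is a constant multiple of $W_x^{-k}$, which proves \eqref{top}. If $k$ is even, apply the odd case to the solution $E\psi$, for which $\pa(E\psi)/\pa p^{(k+1)}=W_x^{-1}N$.

By Lemma \ref{var}, $y_k$ has order $k$ and $\pa y_k/\pa p^{(k)}=-W_x^{-k-1}$. Hence $\psi+cy_k$ has order less than $k$. Repeating this step, we reduce to $\psi=\psi(x,t,p)$.

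(III) For such $\psi$ put $\chi=\pa\psi/\pa x$. The equation $T(\psi)=0$ splits into $\pa\psi/\pa t=G\chi$ and $[\pa\psi/\pa p,G]=0$. Any matrix $N$ commuting with $G$ equals $C(N\one)$. So the second equation says that $\psi$ solves \eqref{lin} for fixed $x,t$. Then
\[
E\psi=W_x^{-1}\chi+e(\psi),\qquad \frac{\pa(E\psi)}{\pa p_x}=-W_x^{-2}C(\chi).
\]
By \eqref{top} with $k=1$, we have $\chi=c\one$ for a constant $c$, and hence $\pa\psi/\pa t=cX$. So $\psi-cy_0$ is a solution of \eqref{lin} that does not depend on $x,t$. This proves that the list is complete. The pair $(P,Y)$ is unique because $y_k$ has order $k$ and $y_0$ depends on $x$.

(IV) Let $\psi=P(E)y_0+Y$ and $\tilde\psi=\tilde P(E)y_0+\tilde Y$. Under the variation $\dot p=W_x\tilde\psi$, Lemma \ref{var} and \eqref{lin} give $\dot\psi=\dot WE\psi-P(E)\tilde\psi$. So the variation of $W_x\psi$ is
\[
D_x\bigl(W_xC(\tilde\psi)\psi\bigr)-W_xP(E)\tilde\psi .
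\]
The first term is symmetric in $\psi$ and $\tilde\psi$. The commutator is therefore $W_x(\tilde P(E)\psi-P(E)\tilde\psi)$, in which the terms containing $y_0$ cancel.
\end{proof}

A conserved density is a function $\rho\in\cF$ with $D_t\rho\equiv0$. It is trivial if $\delta\rho/\delta p=0$.

\begin{theorem}\label{cl}
Up to trivial densities, the conserved densities of \eqref{flow} are exactly the finite sums
\[
\tilde h+\sum_{m\ge0}c_m\bigl(\hat h_m-t\,e^{2m}(h)\bigr),\qquad \tilde h\in\cH,\quad c_m\in\CC .
\]
Such a sum is trivial only if all $c_m$ vanish and $\tilde h$ is constant.
\end{theorem}

\begin{proof}
Let $\tilde h\in\cH$ and $Y=\eta^{-1}\nabla\tilde h$. The one-form $\langle Y,dW\,X\rangle$ is closed, by \eqref{lin} and $dW\wedge dW=0$. So $D_t\tilde h=\langle Y,W_xX\rangle\equiv0$. This applies in particular to $e^{2m}(h)$. By \eqref{dth} and \eqref{grad}, the density $\rho_m=\hat h_m-t\,e^{2m}(h)$ is therefore conserved, and $\delta\rho_m/\delta p=-\eta y_{2m}$.

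Conversely, let $\rho$ be conserved. Its variational derivative solves the adjoint linearized equation and has a self-adjoint Fr\'echet derivative \cite[Chapter 5]{ol}. So $\psi=\eta^{-1}\delta\rho/\delta p$ satisfies $T(\psi)=0$ and $L_\psi=0$. By Theorem \ref{sym}, after subtracting from $\rho$ an element of $\cH$ and a combination of the $\rho_m$, we may assume that $\psi$ is a combination of the $y_k$ with $k$ odd.

If $cy_k$ is the highest term of $\psi$, then the coefficient of $D_x^k$ in $L_\psi$ is $-2cW_x^{-k}$, so $c=0$. Hence $\psi=0$ and $\rho$ is trivial. The last assertion follows from the uniqueness in Theorem \ref{sym}.
\end{proof}

For the waterbag system itself, $e^2(h_2)=0$. Its conserved densities are thus spanned by $\cH$, the Galilean density $xh_1+t_2h_2$, and $\hat h_1,\hat h_2,\dots$.

\section{Concluding Remarks}

The pair $(J_1,\hat J_2)$ of \cite{ch} generates every rational Hamiltonian structure of the waterbag model. The operator $\hat R$, applied to the scaling symmetry, generates every local symmetry modulo the hydrodynamic ones. In \cite{ch} the absence of a second Dubrovin--Novikov operator is attributed to the lack of an Euler vector field. Lemma \ref{der} turns this into an obstruction at all orders: because $\la$ has both a pole and logarithmic terms, functions of the single Riemann invariants are algebraically independent from the field $K$. The monodromy around $\Sigma$ then forces the remaining constants to agree.

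The classification is carried out for meromorphic coefficients. It does not cover nonlocal symmetries, or Hamiltonian operators with infinite tails that are not rational.

The derivation of \eqref{closed} and \eqref{dth} uses only the algebraic properties of the matrices $C(\xi)$. It applies to any solution of the WDVV equations with a constant unit vector field. Lemmas \ref{mono} and \ref{der} depend on the particular Lax function \eqref{wat}. We leave open for which parameters their analogues hold for the waterbag model of the dispersionless Toda hierarchy.

\end{document}
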